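\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{subsection}

\newcommand{\FF}{\mathbf{F}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Uniform bounds for non-degenerate exponential sums]{Bounds for non-degenerate exponential sums, uniformly in the degree and the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck and Nguyen bounded exponential sums modulo $p^m$ with a non-degenerate phase $f$, for large $p$ and with a constant depending on $f$. We show that Igusa's bound $c\,m^{n-1}p^{-\sigma m}$ holds at every prime of non-degenerate reduction, with $c=c_n(\deg f)^\sigma$ and $c_n$ depending only on the number of variables. This power of the degree is optimal in general. It can be omitted for local sums and for convenient or quasi-homogeneous phases. We also extend the Castryck--Nguyen bound to all non-archimedean local fields, with no excluded characteristics. The main tool is an estimate of Deligne--Katz type whose constant involves only the degree of a weighted leading form.
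\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{intro}
Consider a polynomial $f\in\ZZ[x]=\ZZ[x_1,\ldots,x_n]$ of degree $d\geq1$ without constant term. For a prime $p$ and an integer $m\geq1$ put
\[ S_f(p,m)=\frac1{p^{mn}}\sum_{x\in(\ZZ/p^m\ZZ)^n}\exp\Big(2\pi\mathbf{i}\frac{f(x)}{p^m}\Big), \]
and let $T_f(p,m)$ be the local sum, in which only the terms with $x\equiv0\bmod p$ are kept. Let $(1/\sigma,\ldots,1/\sigma)$ be the point where the diagonal enters the Newton polyhedron $\Delta_0(f)$, and let $\kappa$ be the codimension of the smallest face through that point. For $f$ non-degenerate in the sense of Section~\ref{nondeg}, Castryck and Nguyen~\cite[Thm.\,1.4.1]{CN} proved that
\begin{equation} \label{old}
|S_f(p,m)|\leq c_f\,m^{\kappa-1}p^{-\sigma m}
\end{equation}
for $m\geq2$ and $p$ large. Their constant comes from Betti numbers and Lang--Weil estimates, and it grows with the degree.

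We show that there is a constant $c_n$, \emph{depending on $n$ alone}, such that
\begin{align}
|T_f(p,m)|&\leq c_n\,m^{n-1}p^{-\sigma m} &&(m\geq1), \label{newlocal}\\
|S_f(p,m)|&\leq c_n\,d^{\sigma}\,m^{n-1}p^{-\sigma m} &&(m\geq2) \label{newglobal}
\end{align}
for every prime $p$ at which $f$ is non-degenerate, however small $p$ is compared with $d$. The factor $d^\sigma$ is best possible in general. It can be omitted if $f$ is convenient, meaning that $\Delta_0(f)$ meets every coordinate axis. It can also be omitted if $f$ is quasi-homogeneous, and then $m=1$ is allowed. In the latter case the Chinese remainder theorem gives
\[ \Big|\frac1{M^n}\sum_{x\in(\ZZ/M\ZZ)^n}\exp\Big(2\pi\mathbf{i}\frac{f(x)}{M}\Big)\Big|\leq c_{n,\varepsilon}M^{-\sigma+\varepsilon} \]
whenever $f$ is non-degenerate at the primes dividing $M$, with a constant independent of $f$.

\subsection{}
Bounds that are uniform in $p$ are the subject of Igusa's conjecture~\cite{Igusa} and of its extension by Cluckers and Veys~\cite{CV}. The estimate~\eqref{old} builds on work of Denef and Sperber~\cite{DS} and of Cluckers~\cite{Cl1,Cl2}, who treated local sums and quasi-homogeneous phases. Since then Cluckers, Musta\c{t}\u{a} and Nguyen~\cite{CMN} have proved the conjecture for all polynomials, with the log canonical threshold as exponent. Exponents larger than $1$ were obtained for further classes by Nguyen and Veys~\cite{NV} and by Nguyen and Yasuda~\cite{NY}. In all these results the constant depends on $f$, on its Newton polyhedron, or on its degree and weights, and local fields of small positive characteristic are left out.

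For $n=1$ more is known. Hua's bound for a primitive polynomial of degree $d$ modulo a prime power, with exponent $1/d$, holds with an absolute constant; see Cochrane and Zheng~\cite{CZ}, and Cochrane~\cite{Co} for the value $2.815$. One can view~\eqref{newlocal} as a counterpart in several variables. We know of no earlier bound with exponent $\sigma$ and a constant depending only on $n$.

\subsection{} \label{general}
Our general setting is as follows. Let $L$ be any non-archimedean local field, with valuation ring $\cO$, maximal ideal $\pp=\pi\cO$ and residue field $\FF_q$, where $q=p^k$. Let $\psi$ be an additive character of $L$ that is trivial on $\cO$ but not on $\pi^{-1}\cO$. For $f\in\cO[x]$ and $\lambda\in L$ we write
\[ S_f(\lambda)=\int_{\cO^n}\psi(\lambda f(x))\,|dx|,\qquad T_f(\lambda)=\int_{(\pi\cO)^n}\psi(\lambda f(x))\,|dx|, \]
where $\cO^n$ has measure $1$. Given $w\in\RR_{\geq0}^n$, we call a polynomial \emph{$w$-homogeneous} if $w\cdot u=1$ for all $u$ in its support. It is quasi-homogeneous if this holds for some $w\in\RR_{>0}^n$.

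In Section~\ref{lambda} we define a combinatorial factor $\Lambda_f(m)$ and show that
\begin{equation} \label{lambdabounds}
\Lambda_f(m)=O_n(m^{n-1})\qquad\text{and}\qquad\Lambda_f(m)=O_{\Delta_0(f)}(m^{\kappa-1}).
\end{equation}

\begin{theorem} \label{main}
For each $n\geq1$ there is a constant $c_n$ with the following property. Let $L$ be as above, let $f\in\cO[x]$ have degree $d\geq1$ and satisfy $f(0)=0$, and let $\ord\lambda=-m\leq-1$.
\begin{itemize}
\item[(i)] Suppose that $f$ is non-degenerate at $\pp$. If $m\geq2$, or if $f$ is $w$-homogeneous for some $w\in\RR^n_{\geq0}$, then
\[ |S_f(\lambda)|\leq\min\{c_n^k\,d^\sigma,\ c_n\,d^n\}\,\Lambda_f(m)\,q^{-\sigma m}. \]
\item[(ii)] Suppose that $f$ is non-degenerate at $\pp$. If $f$ is convenient and $m\geq2$, or if $f$ is quasi-homogeneous, then
\[ |S_f(\lambda)|\leq c_n^k\,\Lambda_f(m)\,q^{-\sigma m}. \]
\item[(iii)] If $f$ is non-degenerate at $\pp$ with respect to the compact faces of $\Delta_0(f)$, then
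\[ |T_f(\lambda)|\leq c_n^k\,\Lambda_f(m)\,q^{-\sigma m}. \]
\end{itemize}
\end{theorem}

For completions of a number field $K$ we have $k\leq[K:\QQ]$, so the theorem contains all the estimates of Section~\ref{intro} and their analogues over $K$. The constant $c_nd^n$ does not involve $L$. In particular the analogue of~\eqref{old} holds over every global function field, whereas~\cite[\S1.4]{CN} excludes a set of characteristics depending on $\supp f$.

\subsection{}
For a non-trivial additive character $\varphi$ of $\FF_q$ and $g\in\FF_q[x]$ we put
\[ E(g)=\frac1{q^n}\sum_{x\in\FF_q^n}\varphi(g(x)). \]
Section~\ref{sect:red} deduces Theorem~\ref{main} from the next statement.

\begin{theorem} \label{ff}
There is a constant $c_n$, depending only on $n$, with the following property. Let $g\in\FF_q[x]\setminus\{0\}$ be non-degenerate and $w$-homogeneous, where $w\in\RR_{\geq0}^n$ and $q=p^k$. Let $d_0\geq1$ bound the total degree of $g$ in the variables of weight zero. Then
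\[ |E(g)|\leq\min\{c_n^k\,d_0^{\sigma(g)},\ c_n(\deg g)^n\}\,q^{-\sigma(g)}. \]
\end{theorem}

\noindent For quasi-homogeneous $g$ one takes $d_0=1$. The second bound is proved in Section~\ref{sect:char} and the first in Section~\ref{sect:degree}.

\subsection{}
The first bound rests on the following estimate, which needs no non-degeneracy. We write $C_g$ for the locus in $\AA^n$ where all partial derivatives of $g$ vanish, and we give the empty set dimension $-\infty$.

\begin{theorem} \label{leading}
There is a constant $A\geq1$, depending only on $n$, with the following property. Let $w\in\RR_{\geq0}^n$, let $g\in\FF_q[x]$ satisfy $w\cdot u\leq1$ for all $u\in\supp g$, and let $g_0$ be the sum of its terms with $w\cdot u=1$. Suppose that $g_0$ has degree at most $D$ in the variables of positive weight and at most $d_0$ in the others, for integers $D\geq2$ and $1\leq d_0<q$. If $p>D^A$, then
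\[ |E(g)|\leq D^A\,(d_0/q)^{(n-\dim C_{g_0})/2}. \]
\end{theorem}

For equal positive weights, estimates with this exponent are due to Deligne~\cite{De1} and Katz~\cite{Ka1}. Weighted versions are found in~\cite[Thm.\,7.4]{Cl2} and~\cite{Ng}. The new feature is that neither the constant nor the condition on $p$ depends on the weights or on $\deg g$, which may be far larger than $q$.

\subsection{}
Section~\ref{sect:sharp} shows by examples that the factors $d^\sigma$ and $m^{n-1}$ cannot be lowered in general, that the constant in Theorem~\ref{main}(ii) must grow exponentially in $k$, and that the hypothesis for $m=1$ cannot be dropped. We do not know whether $c_n^kd^\sigma$ can be replaced by $c_nd^\sigma$ in Theorem~\ref{main}(i). The constant $c_n$ is effective but very large.

\section{Non-degeneracy and the invariants $\sigma$ and $\Lambda$}

\subsection{} \label{nondeg}
Let $g$ be a non-zero polynomial with $g(0)=0$, and let $\Delta_0(g)=\conv\supp g+\RR_{\geq0}^n$. For $a\in\RR_{\geq0}^n$ put
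\[ \nu(a)=a_1+\ldots+a_n,\qquad N_g(a)=\min_{u\in\supp g}a\cdot u, \]
and let $g^a$ be the sum of the terms of $g$ at which this minimum is attained. The $g^a$ are the restrictions of $g$ to the faces of $\Delta_0(g)$, and the compact faces are those obtained from $a\in\RR^n_{>0}$.

As in~\cite{CN}, a polynomial $g$ over a field $F$ is \emph{non-degenerate} if no $g^a$ has a critical point in $(\overline F^{\,*})^n$. A polynomial $f\in\cO[x]$ is \emph{non-degenerate at $\pp$} if its reduction $\bar f$ is non-degenerate and $\Delta_0(\bar f)=\Delta_0(f)$. Restricting to $a\in\RR_{>0}^n$ gives the corresponding notions for the compact faces. A non-degenerate polynomial over a global field is non-degenerate at almost every place, by the Nullstellensatz.

We have $(g^a)^{a'}=g^{a+\varepsilon a'}$ for small $\varepsilon>0$. Hence $g^a$ is non-degenerate if $g$ is, and for $a\in\RR^n_{>0}$ this uses only the compact faces of $\Delta_0(g)$. Setting some variables equal to $0$ in $g$ yields either $0$ or some $g^a$.

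\subsection{}
By linear programming duality,
\begin{equation} \label{lp}
\sigma(g)=\min\{\,\nu(a)\mid a\in\RR_{\geq0}^n,\ a\cdot u\geq1\text{ for all }u\in\supp g\,\}.
\end{equation}
This formula also gives $\sigma(0)=0$. It shows that $\sigma(g)\leq n$, that $\nu(a)\geq\sigma(g)N_g(a)$, and that deleting terms does not increase $\sigma$. We will use one further property.

\begin{lemma}[{\cite[Lem.\,2.5.1]{CN}}] \label{critical}
If $g$ is non-degenerate, over any field, then $\sigma(g)\leq(n-\dim C_g)/2$.
\end{lemma}

\begin{proof}
We recall the argument of~\cite{CN}. Assume $C_g\neq\emptyset$. Choose $I\subseteq\{1,\ldots,n\}$ such that the set $C_I$ of critical points whose non-zero coordinates are exactly $x_I$ has dimension $\dim C_g$. By non-degeneracy $g$ vanishes on the coordinate space $\AA^I$. So $g=\sum_{j\in J}x_jg_j(x_I)$ plus terms of degree at least $2$ in the variables outside $I$, where $J\cap I=\emptyset$ and all $g_j\neq0$. The $g_j$ define $C_I$ in the torus of $\AA^I$. A linear relation between the $dg_j$ at a point of $C_I$, with support $J'\neq\emptyset$, would give a critical point of the face polynomial $\sum_{j\in J'}x_jg_j$ in the torus. Hence $\dim C_I=\#I-\#J$. Now use in~\eqref{lp} the vector with entries $0$ on $I$, $1$ on $J$ and $1/2$ elsewhere.
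\end{proof}

\subsection{} \label{lambda}
With $\sigma=\sigma(f)$, we define
\[ \Lambda_f(m)=\sum_{\substack{a\in\ZZ_{\geq0}^n\\N_f(a)\geq m-1}}2^{-\max\{0,\ \nu(a)-\sigma m\}}. \]
Every $a$ in this sum has $\nu(a)\geq\sigma m-n$, and at most $(j+1)^{n-1}$ vectors have $\nu(a)=j$. This gives the first estimate in~\eqref{lambdabounds}.

For the second, let $\Pi$ be the polytope of minimizers in~\eqref{lp}. It is a cross-section of the normal cone of $\Delta_0(f)$ at $(1/\sigma,\ldots,1/\sigma)$, so it has dimension $\kappa-1$. By Hoffman's error bound for linear inequalities~\cite{Hof}, each $a\geq0$ with $N_f(a)\geq m-1$ lies within distance $O(\nu(a)-\sigma(m-1))$ of $(m-1)\Pi$. So for $j\geq0$ the sum has $O(m^{\kappa-1}(j+1)^n)$ terms with $\nu(a)\leq\sigma m+j$. The implied constants depend only on $\Delta_0(f)$, and summing against $2^{-j}$ proves the estimate.

\section{Passing to the residue field} \label{sect:red}

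\subsection{}
We deduce Theorem~\ref{main} from Theorem~\ref{ff} by the decomposition of Denef and Sperber~\cite[Prop.\,2.1]{DS}. For $a\in\ZZ_{\geq0}^n$ let $I_a$ be the integral of $\psi(\lambda f(x))$ over the set where $\ord x_i=a_i$ for all $i$. Then $S_f(\lambda)$ is the sum of all $I_a$, and $T_f(\lambda)$ is the sum over $a\in\ZZ_{>0}^n$. We claim that the relevant terms vanish if $N_f(a)\leq m-2$ and otherwise satisfy
\begin{equation} \label{shell}
|I_a|\leq2^nC\,q^{-\max\{\nu(a),\,\sigma m\}}.
\end{equation}
Here $C=\min\{c_n^kd^\sigma,c_nd^n\}$ in case~(i) and $C=c_n^k$ in cases~(ii) and~(iii), with $c_n\geq1$ as in Theorem~\ref{ff}. Since $q\geq2$, summing over $a$ then proves Theorem~\ref{main} with $2^nc_n$ in place of $c_n$.

Write $f(\pi^{a_1}v_1,\ldots,\pi^{a_n}v_n)=\pi^{N_f(a)}F(v)$. Then $F\in\cO[v]$ reduces to $g=\bar f^a$, which is non-degenerate, and
\[ I_a=q^{-\nu(a)}\int_{(\cO^*)^n}\psi\big(\lambda\pi^{N_f(a)}F(v)\big)\,|dv|. \]
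In particular $|I_a|\leq q^{-\nu(a)}$. If $N_f(a)\geq m$, then $\nu(a)\geq\sigma m$ and~\eqref{shell} follows. If $j=m-N_f(a)\geq2$, then
\[ F(v+\pi^{j-1}h)\equiv F(v)+\pi^{j-1}\nabla F(v)\cdot h\bmod\pi^j. \]
As $\nabla F(v)\not\equiv0\bmod\pi$, averaging over $h\in\cO^n$ gives $I_a=0$.

\subsection{}
Suppose that $N_f(a)=m-1$. Then $g$ is $w$-homogeneous for some $w\geq0$: use $w=a/(m-1)$ if $m\geq2$, or the given weights if $f$ has them. In cases~(ii) and~(iii) one can take $w>0$. For convenient $f$ this is because $N_f(a)\geq1$ forces $a>0$.

For $J\subseteq\{1,\ldots,n\}$ let $g_J\in\FF_q[x]$ be obtained from $g$ by putting $x_j=0$ for $j\in J$. Inclusion and exclusion gives, for a suitable non-trivial $\varphi$,
\[ I_a=q^{-\nu(a)-n}\sum_{x\in(\FF_q^*)^n}\varphi(g(x))=q^{-\nu(a)}\sum_J(-q)^{-\#J}E(g_J). \]
Since $\sigma(g_J)\leq\sigma$, Theorem~\ref{ff} yields $|E(g_J)|\leq Cq^{-\sigma(g_J)}$, which is also true if $g_J=0$. By~\eqref{lp} we have $\sigma(g)\leq\#J+\sigma(g_J)$. Therefore $|I_a|\leq2^nCq^{-\nu(a)-\sigma(g)}$.

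Finally, if $\beta$ is a minimizer in~\eqref{lp} for $g$, then $(a+\beta)\cdot u\geq m$ for all $u\in\supp\bar f$. Hence $\nu(a)+\sigma(g)\geq\sigma m$, which is Cluckers' inequality~\cite[Thm.\,4.1]{Cl1}. This proves~\eqref{shell}.

\section{Finite field sums in arbitrary characteristic} \label{sect:char}

\subsection{}
Let $g\in\FF_q[x]$ have degree at most $d$, where $d\geq1$, and put
\[ \Sigma_e(g)=\sum_{x\in\FF_{q^e}^n}\varphi\big(\Tr_{\FF_{q^e}/\FF_q}g(x)\big). \]
There is a constant $B_n$, depending only on $n$, such that $\Sigma_e(g)=\sum_i\alpha_i^e-\sum_j\beta_j^e$ for all $e\geq1$, with at most $B_nd^n$ complex numbers $\alpha_i,\beta_j$ in total; see~\cite{Bo} or~\cite[Thm.\,12]{Ka2}. Cancel equal terms and consider the radius of convergence of $\sum_e\Sigma_e(g)X^e$. This shows that
\begin{equation} \label{principle}
\Sigma_e(g)=O(R^e)\text{ as }e\to\infty\quad\Longrightarrow\quad|\Sigma_1(g)|\leq B_nd^nR.
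\end{equation}

\subsection{}
We need a point count in the spirit of Hooley and Katz~\cite{Hoo}. Note that a $w$-homogeneous polynomial is homogeneous of some degree $N\geq1$ for non-negative \emph{integer} weights.

\begin{lemma} \label{count}
Let $Y\subseteq\AA^M$ be the zero scheme of a non-zero $w$-homogeneous polynomial over $\FF_Q$, and suppose that its non-smooth locus has dimension at most $\delta$. Then
\[ \#Y(\FF_Q)=Q^{M-1}+O(Q^{(M+\delta)/2}), \]
with a constant depending only on the compactly supported Betti numbers of $Y$.
\end{lemma}

\begin{proof}
We use geometric $\ell$-adic cohomology. Let $\iota:Y\to\AA^M$ be the inclusion. Since $Y$ is a hypersurface, the complex $K=\QQ_\ell[M-1]$ on $Y$ is perverse~\cite[Lem.\,III.6.5]{KW}. So is $K'=\iota^!\QQ_\ell(1)[M+1]$, which is a twist of its dual. The class of $Y$ defines a map $K\to K'$ that is an isomorphism on the smooth locus. Its cone lies in perverse degrees $-1,0$ and has support of dimension at most $\delta$, so it has no hypercohomology below degree $-1-\delta$. By Verdier duality, $H_c^j(Y,\QQ_\ell(M-1))$ is therefore dual to $H^{2M-2-j}(Y,\QQ_\ell)$ for $j>M+\delta$.

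The weighted scaling $\AA^1\times Y\to Y$ contracts $Y$ onto a linear space, so $Y$ has the cohomology of a point. Thus the degrees $j>M+\delta$ contribute $Q^{M-1}$ to the trace formula if $2M-2>M+\delta$. Otherwise they contribute nothing, and $Q^{M-1}$ is absorbed by the error term. On the remaining groups the eigenvalues of Frobenius have modulus at most $Q^{(M+\delta)/2}$, by Deligne~\cite[Thm.\,3.3.1]{De2}.
\end{proof}

\begin{proposition} \label{homog}
If $g\in\FF_q[x]$ is $w$-homogeneous for some $w\in\RR_{\geq0}^n$ and has degree at most $d$, then $|E(g)|\leq B_nd^nq^{-(n-\dim C_g)/2}$.
\end{proposition}

\begin{proof}
Assume $g\neq0$ and put $\delta=\dim C_g$. We work over $\FF_Q$ with $Q=q^e$, and all implied constants are independent of $e$. For a character $\chi$ of $\FF_Q^*$ let $W(\chi)=\sum_{g(x)\neq0}\chi(g(x))$, and let $\tau(\chi)$ be its Gauss sum. Expanding the additive character in multiplicative characters gives
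\[ \Sigma_e(g)=\frac Q{Q-1}\big(\#\{g=0\}-Q^{n-1}\big)+\frac1{Q-1}\sum_{\chi\neq1}\tau(\overline\chi)W(\chi). \]
The first term is $O(Q^{(n+\delta)/2})$ by Lemma~\ref{count}.

Let $N$ be the degree of $g$ for integer weights, and let $N'$ be its prime-to-$p$ part. By scaling, $W(\chi)=0$ unless $\chi^{N'}=1$, so we may suppose $N'>1$. For $c\in\FF_Q^*$ the hypersurface $Y_c:g(x)=cs^{N'}$ in $\AA^{n+1}$ is smooth outside $C_g\times\{0\}$, and it is geometrically isomorphic to $Y_1$. Lemma~\ref{count} gives
\[ \sum_{\chi\neq1,\ \chi^{N'}=1}\overline\chi(c)W(\chi)=\#Y_c(\FF_Q)-Q^n=O(Q^{(n+1+\delta)/2}). \]
By Fourier inversion in $c$, each $W(\chi)$ with $\chi\neq1$ obeys the same bound. Since $|\tau(\overline\chi)|=\sqrt Q$, we get $\Sigma_e(g)=O(Q^{(n+\delta)/2})$, and~\eqref{principle} applies.
\end{proof}

Together with Lemma~\ref{critical}, this proves the second bound of Theorem~\ref{ff}.

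\subsection{}
For positive weights, terms of lower degree can be handled by taking high moments.

\begin{proposition} \label{lower}
Give $y_1,\ldots,y_t$ positive integer weights and let $N\geq1$. Let $h\in\FF_q[y]$ have weighted degree at most $N$ and ordinary degree at most $d$. Let $h_N$ be its part of weighted degree $N$, possibly zero. Then
\[ |E(h)|\leq B_td^tq^{-(t-\dim C_{h_N})/2}. \]
\end{proposition}

\begin{proof}
Put $\delta=\dim C_{h_N}$. Let $\tilde h(y,s)$ be the homogenization of $h$ to degree $N$, with $s$ of weight $1$. The locus $\{\partial_y\tilde h=0\}$ is a weighted cone, so each of its components meets $\{s=0\}$ and has dimension at most $\delta+1$. Its fibres over the points $s\neq0$ are isomorphic to each other. Hence $\dim C_{\tilde h(\cdot,s)}\leq\delta$ for all $s$.

It follows that the weighted homogeneous polynomial
\[ H=\sum_{i=1}^j\big(\tilde h(y^{(i)},s)-\tilde h(y^{(j+i)},s)\big), \]
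in $2jt+1$ variables, has $\dim C_H\leq2j\delta+1$. By positivity and Proposition~\ref{homog} over $\FF_{q^e}$,
\[ |\Sigma_e(h)|^{2j}\leq\Sigma_e(H)=O_{j,h}\big(q^{e(j(t+\delta)+1)}\big). \]
Now~\eqref{principle} gives $|\Sigma_1(h)|\leq B_td^tq^{(t+\delta)/2+1/(2j)}$. Let $j\to\infty$.
\end{proof}

\section{Removing the dependence on the degree} \label{sect:degree}

\subsection{}
In this section $D\geq2$, and $D^{O(1)}$ denotes a quantity bounded by a power of $D$ whose exponent depends only on $n$. We prove Theorem~\ref{leading} by fixing some variables $z$ and summing over the others. Castryck and Nguyen~\cite[\S4]{CN} do this for the variables of weight zero. We also fix those of very small weight, in which $g$ may have arbitrarily large degree.

The first lemma controls the fibres with a large critical locus. It plays the role of~\cite[Thm.\,4.4.2]{CN}, and its proof is modelled on Zak's theorem on tangencies~\cite{Zak}.

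\begin{lemma} \label{fibres}
Let $h\in\overline{\FF}_q[y_1,\ldots,y_t,z_1,\ldots,z_r]$ have degree at most $D$ in $y$. Suppose that $h$ is homogeneous of degree $N\geq1$ for positive integer weights on $y$ and weight zero on $z$, and that $p>\max\{N,D^t\}$. Let $V\subseteq\AA^r$ be closed and irreducible, with $\dim C_{h(\cdot,z)}\geq\delta\geq0$ for general $z\in V$. Then
\[ \delta+2\dim V\leq r+\dim C_h. \]
\end{lemma}

\begin{proof}
Choose a reduced irreducible component $Z$ of $\{\partial_yh=0\}\cap(\AA^t\times V)$ that dominates $V$ and has dimension at least $\delta+\dim V$. It is closed and stable under the weighted scaling, so it contains $\{0\}\times V$.

Let $K$ be the function field of $V$. Pick among the $y_i$ a transcendence basis $y_S$ of the function field $K_Z$ of $Z$ over $K$. Then $K_Z$ is the residue field of an isolated point of a scheme defined over $K(y_S)$ by equations of degree at most $D$ in at most $t$ variables. B\'ezout's inequality gives $[K_Z:K(y_S)]\leq D^t<p$. So $Z\to V$ is separable, and its differential is surjective at a general point.

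By Euler's identity $h$ vanishes on $Z$. At a general point of $Z$ the form $dh$ thus kills both the tangent space of $Z$ and the $y$-directions. Hence it kills the tangent space of $\AA^t\times V$. On an open set $U\subseteq\AA^r$ meeting $V$, choose a basis of vector fields $\xi_1,\ldots,\xi_r$ whose first $\dim V$ members are tangent to $V$. Then $C_h$ is cut out of $Z\cap(\AA^t\times U)$ by the remaining $r-\dim V$ functions $\xi_ih$. These have a common zero there, because they vanish for $y=0$. Therefore $\dim C_h\geq\dim Z-(r-\dim V)$.
\end{proof}

\subsection{} \label{groebner}
We will count fibres by counting standard monomials, as in the footprint bound from coding theory~\cite{GH}. Two facts are needed.

(a) Let $I\subseteq F[x]$ be an ideal generated in degrees at most $D$, and fix any monomial order. By Dub\'e's theorem~\cite{Du}, the initial ideal $\ini(I)$ is generated in degrees at most $G=\lceil2(D^2/2+D)^{2^{n-1}}\rceil=D^{O(1)}$. For $x^u\notin\ini(I)$ put $S(u)=\{i\mid u_i\geq G\}$. A generator of $\ini(I)$ involving only the variables in $S(u)$ would divide $x^u$. Hence $I\cap F[x_{S(u)}]=0$, so the zero set of $I$ projects dominantly to $\AA^{S(u)}$.

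(b) Give $y_1,\ldots,y_t$ integer weights between $1$ and $N$, where $t\leq n$. For a homogeneous ideal $J\subseteq F[y]$, let $H_J(M)$ be the dimension of the part of $F[y]/J$ of weighted degree at most $M$. For $0\leq\delta\leq t$ we have
\begin{align}
H_J(M)&\geq(M/(nN))^\delta&&\text{if }\dim F[y]/J\geq\delta, \label{hlow}\\
H_J(M)&\leq(2G)^n(M+1)^{\delta-1}&&\text{if }\dim F[y]/J<\delta, \label{hup}
\end{align}
where in~\eqref{hup} we assume that $J$ is generated in ordinary degrees at most $D$. For~\eqref{hlow}, take $\delta$ variables that are algebraically independent modulo $J$, and count the monomials in them with exponents at most $M/(nN)$. For~\eqref{hup}, note that $\#S(u)<\delta$ for every standard monomial $y^u$, by~(a).

\subsection{} \label{positive}
We prove Theorem~\ref{leading} for $w\in\RR_{>0}^n$, in which case we may take $d_0=1$. We may assume that $g_0\neq0$. We may also assume that all $w_i\leq1$, since variables of larger weight do not occur in $g$.

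Put $T_0=D$ and $T_{j+1}=4D(4T_j)^n$. One of the $n+1$ intervals $[1/T_{j+1},1/T_j)$ with $0\leq j\leq n$ contains no $w_i$. Fix such a $j$ and write $T=T_j=D^{O(1)}$. Let $y=y_1,\ldots,y_t$ be the variables of weight at least $1/T$, and let $z=z_1,\ldots,z_r$ be the others. We write $w=(w_y,w_z)$ accordingly. Note that $t\geq1$, because $\deg g_0\leq D$.

By Dirichlet's approximation theorem there are integers $1\leq N\leq(4T)^n$ and $b_1,\ldots,b_t$ with
\[ |Nw_{y,i}-b_i|\leq1/(4T). \]
Necessarily $1\leq b_i\leq N$. A monomial $y^\alpha z^\gamma$ of $g$ has $\nu(\alpha)\leq T$, so $|b\cdot\alpha-Nw_y\cdot\alpha|\leq1/4$. Hence the integer $b\cdot\alpha$ is at most $N$. If the monomial occurs in $g_0$, then $Nw_z\cdot\gamma\leq ND/T_{j+1}\leq1/4$, and so $b\cdot\alpha=N$.

Let $g_1$ be the sum of the terms of $g$ with $b\cdot\alpha=N$. It contains all terms of $g_0$. Put $\delta(z)=\dim C_{g_1(\cdot,z)}$. Applying Proposition~\ref{lower} for each $z$ gives
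\[ q^n|E(g)|\leq D^{O(1)}q^{t/2}\sum_{z\in\FF_q^r}q^{\delta(z)/2}. \]
We choose $A$ so large that $p>\max\{N,D^n\}$. The next lemma then finishes this case. It holds although we have no control over the degree of $g_1$ in $z$.

\begin{lemma} \label{footprint}
We have $\sum_{z\in\FF_q^r}q^{\delta(z)/2}\leq D^{O(1)}q^{(r+\dim C_{g_0})/2}$.
\end{lemma}

\begin{proof}
Let $I_0$ and $I_1$ be the ideals of $\FF_q[y,z]$ generated by the partial derivatives with respect to $y$ of $g_0$ and $g_1$, respectively. Consider the ring
\[ R=\FF_q[y,z]\big/\big(I_1+(z_1^q-z_1,\ldots,z_r^q-z_r)\big)\cong\prod_{z\in\FF_q^r}\FF_q[y]/(\partial_yg_1(\cdot,z)). \]
It is graded by the weights $b$ on $y$ and $0$ on $z$. Let $R_{\leq M}$ be its part of degree at most $M=nN\sqrt q$. By~\eqref{hlow},
\[ \sum_{z\in\FF_q^r}q^{\delta(z)/2}\leq\dim_{\FF_q}R_{\leq M}. \]

To bound the right-hand side, choose a monomial order refining the real weight $w$. We claim that $\ini(I_0)\subseteq\ini(I_1)$. Indeed, $I_0$ is homogeneous for the grading by $w$. A non-zero homogeneous element can be written as $P=\sum_iP_i\,\partial_{y_i}g_0$, where each $P_i$ is homogeneous of $w$-degree $\deg_wP-1+w_{y,i}$. All terms of $g_1-g_0$ have $w$-degree less than $1$. So $\sum_iP_i\,\partial_{y_i}g_1\in I_1$ has the same leading monomial as $P$.

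Consequently $R_{\leq M}$ is spanned by the monomials $x^u\notin\ini(I_0)$ whose $y$-exponents are at most $M$ and whose $z$-exponents are less than $q$. We apply Section~\ref{groebner}(a) to $I_0$ and group these monomials according to $S=S(u)$. If $S$ consists of $s_y$ of the variables $y$ and $s_z$ of the variables $z$, its group has at most
\[ G^n(M+1)^{s_y}q^{s_z}\leq D^{O(1)}q^{(s_y+2s_z)/2} \]
members. If the group is non-empty, some geometric irreducible component $Z$ of the zero set of $I_0$ dominates $\AA^S$. Let $V$ be the closure of its image in $\AA^r$. Then $s_y+s_z\leq\dim Z$ and $s_z\leq\dim V$. Lemma~\ref{fibres}, applied to $g_0$ with $\delta=\dim Z-\dim V$, gives
\[ s_y+2s_z\leq\dim Z+\dim V\leq r+\dim C_{g_0}. \]
Summing over the at most $2^n$ sets $S$ proves the lemma.
\end{proof}

\subsection{}
We now prove Theorem~\ref{leading} in general, again assuming $g_0\neq0$ and $w_i\leq1$. This time let $y=y_1,\ldots,y_t$ be all the variables of positive weight, and let $z=z_1,\ldots,z_r$ be those of weight zero. For $0\leq\delta\leq t$ put
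\[ V_\delta=\{\,z\in\AA^r\mid\dim C_{g_0(\cdot,z)}\geq\delta\,\}. \]
Applying the result of Section~\ref{positive} to each $g(\cdot,z)$, we find
\begin{equation} \label{strata}
|E(g)|\leq D^{O(1)}\sum_{\delta=0}^t\frac{\#V_\delta(\FF_q)}{q^r}\,q^{-(t-\delta)/2}.
\end{equation}

Consider the polytope of $\beta\in[0,1]^t$ with $\beta\cdot\alpha=1$ for all monomials $y^\alpha z^\gamma$ of $g_0$. It contains $w_y$, so for each $i$ it has a vertex with $\beta_i>0$. By Cramer's rule its vertices have denominators $D^{O(1)}$. Averaging $t$ such vertices shows that $g_0$ is homogeneous in $y$ of degree $N=D^{O(1)}$ for integer weights between $1$ and $N$. We enlarge $A$ so that $p>\max\{N,D^n\}$.

Take $M=(4GnN)^n+1$. Then the right-hand side of~\eqref{hlow} exceeds that of~\eqref{hup}. So $z\in V_\delta$ if and only if the ideal $J=(\partial_yg_0(\cdot,z))$ satisfies $H_J(M)\geq(M/(nN))^\delta$. This condition is an upper bound on the rank of the matrix whose columns are the monomial multiples of the $\partial_{y_i}g_0$ of weighted degree at most $M$. That matrix has at most $(M+1)^n$ rows, and its entries have degree at most $d_0$ in $z$. Hence $V_\delta$ is defined by equations of degree at most $d'=D^{O(1)}d_0$.

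Suppose that $V_\delta$ is non-empty, of codimension $e$. Then $e$ general linear combinations of these equations over $\overline{\FF}_q$ define a set of pure dimension $r-e$ and degree at most $(d')^e$ that contains $V_\delta$. Such a set has at most $(d')^eq^{r-e}$ points in $\FF_q^r$, see~\cite{LR}. Lemma~\ref{fibres} gives $\delta+2(r-e)\leq r+\dim C_{g_0}$, that is,
\[ e+(t-\delta)/2\geq(n-\dim C_{g_0})/2. \]
As $1/q\leq d_0/q<1$, each term of~\eqref{strata} is at most
\[ D^{O(1)}(d_0/q)^eq^{-(t-\delta)/2}\leq D^{O(1)}(d_0/q)^{(n-\dim C_{g_0})/2}. \]
This proves Theorem~\ref{leading}.

\subsection{}
To apply Theorem~\ref{leading} to a $w$-homogeneous polynomial of large degree, we tilt the weights so that the terms of small degree become the leading form.

\begin{lemma} \label{tilt}
Let $g$ be as in Theorem~\ref{ff} and let $D\geq2$. There is a $w'\in\RR_{\geq0}^n$, with the same zero coordinates as $w$, such that $w'\cdot u\leq1$ on $\supp g$ and such that the sum $g_0$ of the terms with $w'\cdot u=1$ has the following properties:
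\begin{itemize}
\item[(i)] its degree in the variables of positive weight is $D^{O(1)}$,
\item[(ii)] $(n-\dim C_{g_0})/2\geq\sigma(g)-n/D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\ZZ_{\geq0}^t$ be the projection of $\supp g$ to the coordinates of positive weight. If $\nu>D$ on $\Omega$, then $\sigma(g)\leq n/D$, and we take $w'=w/2$ and $g_0=0$. Assume that this is not the case.

Let $\cA$ be an affine space spanned by points of $\Omega$ with $\nu\leq X$, where $X\geq2$. Then $\cA\cap\RR_{\geq0}^t$ is a polytope, because it lies in a hyperplane with positive normal vector. By Cramer's rule there is a $c\geq1$, depending only on $n$, such that $\nu\leq X^c$ at its vertices, and hence on the whole polytope.

Put $D_j=D^{c^j}$ and let $\cA_j$ be the affine span of the points of $\Omega$ with $\nu\leq D_j$. For dimension reasons $\cA_j=\cA_{j+1}$ for some $j\leq n$. Then $\nu\leq D_{j+1}$ on $\cA_j\cap\RR_{\geq0}^t$, while $\nu>D_{j+1}$ on $\conv(\Omega\setminus\cA_j)$. So this convex hull is disjoint from $\cA_j$, and some affine function vanishes on $\cA_j$ and is positive on $\Omega\setminus\cA_j$. Since $w\cdot u=1$ on $\supp g$, this function is given there by $u\mapsto v\cdot u$ for a vector $v$ supported on the coordinates of positive weight.

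Take $w'=w-\varepsilon v$ with $\varepsilon>0$ small. Then $g_0$ consists of the terms lying over $\cA_j$, which gives~(i). Moreover $g_0=g^{w+\varepsilon v}$, so $g_0$ is non-degenerate. All other terms of $g$ have degree larger than $D$. Adding $(1/D,\ldots,1/D)$ to a minimizer in~\eqref{lp} for $g_0$ therefore shows that $\sigma(g)\leq\sigma(g_0)+n/D$. Now~(ii) follows from Lemma~\ref{critical}.
\end{proof}

\subsection{}
We can now prove the first bound of Theorem~\ref{ff}. Write $\sigma=\sigma(g)$ and $X=q/d_0$. We must show that $|E(g)|\leq c_n^kX^{-\sigma}$, which is trivial unless $X>1$.

The exponent in Theorem~\ref{leading} lies in $\frac12\ZZ\cup\{\infty\}$. Combining that theorem with Lemma~\ref{tilt} thus gives a constant $A'$, depending only on $n$, such that for all integers $D\geq2$ and all $\rho\in\frac12\ZZ$,
\begin{equation} \label{rounding}
p>D^{A'}\ \text{ and }\ \sigma-\frac nD>\rho-\frac12\quad\Longrightarrow\quad|E(g)|\leq D^{A'}X^{-\rho}.
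\end{equation}
We interpolate between two instances of~\eqref{rounding}, as one does in one variable between the trivial bound and Weil's bound. Write $\sigma=\rho+\theta$ with $\rho\in\frac12\ZZ$ and $0<\theta\leq\frac12$.

Let $C_1=(2n)^{A'}$. If $p\leq C_1$, then $X^\sigma\leq q^n\leq C_1^{nk}$ and the trivial bound suffices. Otherwise~\eqref{rounding} with $D=2n$ gives
\begin{equation} \label{coarse}
|E(g)|\leq C_1X^{-\rho}.
\end{equation}
Next take $D=\lceil2n/\theta\rceil$ and $P=D^{A'}$. Although $P$ may be large, we have
\[ P^\theta\leq(3n/\theta)^{A'\theta}\leq C_2:=(5n)^{A'}. \]
If $p\leq P$, then $X^\theta\leq p^{k\theta}\leq C_2^k$, so~\eqref{coarse} yields $|E(g)|\leq C_1C_2^kX^{-\sigma}$. If $p>P$, then~\eqref{rounding} applies with $\rho+\frac12$ in place of $\rho$, because $\sigma-n/D>\rho$. Together with~\eqref{coarse} this gives
\[ |E(g)|\leq\big(C_1X^{-\rho}\big)^{1-2\theta}\big(PX^{-\rho-1/2}\big)^{2\theta}\leq C_1C_2^2\,X^{-\sigma}. \]
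This completes the proof of Theorem~\ref{ff}, and hence of Theorem~\ref{main}.

\section{Sharpness} \label{sect:sharp}

\subsection{}
Let $2\leq d\leq p$ and $P(z)=(z-1)(z-2)\cdots(z-d+1)$, and take
\[ f=y_1P(z_1)+\ldots+y_sP(z_s). \]
Its Newton polyhedron is that of $y_1+\ldots+y_s$, so $\sigma=s$ and $\kappa=1$. Its face polynomials are sums of expressions $y_iP(z_i)$ or $y_iP(0)$. Since $P$ has simple non-zero roots modulo $p$, the polynomial $f$ is non-degenerate at $p$. Summing over $y$ first gives
\[ S_f(p,m)=(d-1)^\sigma p^{-\sigma m}. \]
So the factor $d^\sigma$ in Theorem~\ref{main}(i) is optimal. The example also shows that the constant in~\cite[Thm.\,1.4.1]{CN}, which is stated there to depend only on $\Delta_0(f)$, must be allowed to depend on the degree too. This does not affect~\eqref{old}.

\subsection{}
Let $q=p^k$ with $k\geq2$, and take the quasi-homogeneous polynomial
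\[ f=x_1^px_2-x_1x_2^{q/p}. \]
Modulo $\pp$ its partial derivatives are $-x_2^{q/p}$ and $x_1^p$, and each of its two terms has one of these as a partial derivative. So $f$ is non-degenerate at $\pp$, and $\sigma\geq1/p$. The two monomials have the same trace to $\FF_p$ at every point of $\FF_q^2$. Hence $S_f(\lambda)=1$ for a suitable $\lambda$ of order $-1$. The constant in Theorem~\ref{main}(ii) must therefore be at least a fixed multiple of $q^{1/p}=(p^{1/p})^k$.

\subsection{}
Let $f=(x_1\cdots x_n)^2$, so that $\sigma=1/2$, and let $p\equiv1\bmod4$. For fixed $x_2,\ldots,x_n$ with $\ord(x_2\cdots x_n)=j$, the average over $x_1$ is a normalized quadratic Gauss sum, equal to $\min\{1,p^{j-m/2}\}$. It follows that
\[ S_f(p,m)\geq(1-1/p)^{n-1}\binom{\lfloor m/2\rfloor+n-1}{n-1}p^{-m/2}. \]
So the power $m^{n-1}$ in~\eqref{newglobal} cannot be lowered.

\subsection{}
Finally let $n\geq2$ and $f=x_1+(1+x_1)^2(x_2+\ldots+x_n)$. This polynomial is convenient and has $\sigma=n$. Each face polynomial is either linear or of the same shape as $f$. In the latter case the derivatives with respect to the variables other than $x_1$ vanish only at $x_1=-1$, where the derivative with respect to $x_1$ equals $1$. Thus $f$ is non-degenerate at every prime. Summing over $x_2,\ldots,x_n$ first gives $|S_f(p,1)|=1/p$. So for $m=1$ the homogeneity hypotheses in Theorem~\ref{main}(i) and~(ii) cannot be omitted.

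\end{document}
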